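\documentclass[aps,tightenlines,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Stable reconstruction of scalar-Gauss-Bonnet gravity from the expansion history:\\
necessary and sufficient conditions, and phantom crossing compatible with GW170817}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which expansion histories can be reconstructed in scalar-Gauss-Bonnet gravity, with a canonical scalar, without ghost or gradient instabilities. On a finite time interval this is possible if and only if $w_{\rm eff}>-4/3$. We then extend the history back to the big bang and require gravitational waves to be exactly luminal after a given time. For this problem too we find a necessary and sufficient condition, in closed form. Whenever it holds, the model can be chosen so that General Relativity is recovered at early times and, under standard early asymptotics, so that the solution is an early-time attractor. The condition also fixes the smallest reduction of the gravitational wave speed that a phantom epoch requires. It is satisfied by $\Lambda$CDM and by a wide range of phantom-crossing histories, including the one favored by DESI, for which the potentials are given by quadratures.
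\end{abstract}

\maketitle

\section{Introduction}

The cosmic acceleration may be a sign that gravity departs from General Relativity. This possibility has gained interest from the DESI results \cite{DESI}, which favor a dark energy that was phantom in the past and crossed to $w_{DE}>-1$ at a redshift of about $0.4$. A minimally coupled canonical scalar cannot behave in this way. A modified gravity that does must also have stable perturbations throughout the radiation, matter and acceleration epochs. In addition, it must respect the bound $|c_T-1|\lesssim10^{-15}$ that GW170817 places on the speed of gravitational waves at $z\lesssim0.01$ \cite{GW}.

One candidate is the string-inspired scalar-Gauss-Bonnet (GB) gravity \cite{NOS}. Building on Ref.~\cite{sami}, Cognola, Elizalde, Nojiri, Odintsov and Zerbini \cite{CENOZ} showed how to reconstruct this theory, and also $F(G)$ gravity, from any given expansion history. Their method solves the background equations and leaves one function arbitrary, but it does not control inhomogeneous perturbations. These are often unstable \cite{KSS,CCD,TS,KM}. For $F(G)$ gravity the question is settled, since a decelerating epoch is always unstable \cite{DMT,Tsu}. For the scalar-GB theory, the stability conditions on a given solution are known, and they hold when the GB coupling is sufficiently suppressed \cite{DT,Tsu}.

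Later work has dealt mostly with particular potentials or with conditions at a single instant. Phantom crossing in specific models was studied in Refs.~\cite{TS,LN}, and the constraints from the gravitational wave speed in Ref.~\cite{TDKR}. Nojiri, Odintsov and Oikonomou \cite{NOO} reconstructed phantom-crossing backgrounds, and pointed out that GW170817 leaves the coupling free at the redshift of the crossing. Six models with nearly $\Lambda$CDM late-time behavior were fitted to the data in Ref.~\cite{OOS}. Anguelova and Paban \cite{AP} derived conditions for phantom behavior in the multifield theory, and showed that they are compatible with gradient stability. To our knowledge, it has not been determined which complete histories admit \emph{some} stable reconstruction. We answer this question here, for arbitrary potentials and without assuming that the GB term is small. We use a propagation speed as the free function of the reconstruction, an idea related to the stable parametrizations of Horndeski gravity \cite{KLT}. There, enough functions are available to prescribe all the stability coefficients independently. Here a single function has to satisfy all the conditions at once.

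The paper is organized as follows. In Sect.~II the reconstruction is reduced to a linear equation subject to algebraic inequalities, and the problem is solved on finite intervals. Sect.~III contains the main result, namely the criterion (\ref{late}), (\ref{past}) for a complete history with luminal gravitational waves at late times. Explicit models and phantom-crossing examples are given in Sect.~IV, and Sect.~V is a discussion. Appendix A derives the form of the scalar sound speed that we use. Appendix B proves the attractor property.

\section{Stable reconstruction of the scalar-Gauss-Bonnet theory on a finite interval}

In this section we show that the only obstruction to a stable reconstruction on a finite interval is $w_{\rm eff}\le-4/3$. The action is
\be
\label{action}
\mathcal{S}=\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa^2}-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)-\xi(\phi)G\right]+\mathcal{S}_m\ ,
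\ee
where $G$ is the GB invariant. Matter consists of minimally coupled dust and radiation, either or both of which may be absent, with total density $\rho$ and pressure $p$. In a spatially flat FRW universe the field equations are \cite{CENOZ}
\begin{align}
\frac{3}{\kappa^2}H^2&=\frac12\dot\phi^2+V+24H^3\dot\xi+\rho\ ,\label{F1}\\
-\frac{2}{\kappa^2}\dot H&=\dot\phi^2+\rho+p-8a\frac{d}{dt}\left(\frac{H^2\dot\xi}{a}\right)\ ,\label{F2}\\
0&=\ddot\phi+3H\dot\phi+V_{,\phi}+24H^2(H^2+\dot H)\,\xi_{,\phi}\ .\label{F3}
\end{align}
When $\dot\phi\neq0$, Eq.~(\ref{F3}) follows from the other two and the conservation of matter.

A prime will denote $d/dN$, with $N=\ln a$. By a \emph{history} we mean a smooth function $H(N)>0$ together with the conserved matter densities. It determines
\be
\ep=-\frac{H'}{H}=\frac32(1+w_{\rm eff})\ ,\qquad m=\frac{\kappa^2(\rho+p)}{H^2}\ge0\ ,\qquad D=2\ep-m\ .
\ee
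In terms of the effective dark energy $\rho_{DE}=3H^2/\kappa^2-\rho$ one has $D=3\Omega_{DE}(1+w_{DE})$, so that $D<0$ in a phantom epoch. A \emph{reconstruction} is a solution of (\ref{F1})--(\ref{F3}) with this history, with $V$ and $\xi$ smooth on the range of $\phi$. As in Ref.~\cite{CENOZ} the scalar is monotonic, and we take $\dot\phi>0$. We describe a reconstruction by
\be
y=-8\kappa^2H\dot\xi\ ,\qquad Q=1+y\ ,\qquad c=\frac{1-8\kappa^2\ddot\xi}{Q}\ ,\qquad K=\frac{\kappa^2\dot\phi^2}{H^2}\ .
\ee

We take the stability conditions from Refs.~\cite{DT,Tsu} (see Appendix A). The tensor modes have a kinetic coefficient proportional to $Q$ and squared speed $c_T^2=c$. The fluids keep their usual sound speeds. The remaining scalar mode is not a ghost if $Q>0$ and $K>0$, and its squared speed is
\be
\label{cs}
c_s^2=\frac{S}{2KQ+3y^2}\ ,\qquad S=2KQ+(4-4\ep-c)\,y^2\ .
\ee
We call a reconstruction \emph{stable} if $Q>0$, $c>0$ and $S>0$ at all times. This is a real restriction. For instance, the two scalar-GB examples in Sect.~II of Ref.~\cite{CENOZ} have $y\propto-U_0\,a/H$, and develop a tensor ghost for every positive value of their integration constant $U_0$. The $F(G)$ theory corresponds to $K=0$, in which case $c>0$ and $S>0$ force $\ep<1$. This is the no-go result of Ref.~\cite{Tsu}, and we shall not consider $F(G)$ gravity further.

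The definition of $c$ can be written as $cQ=1+y'+\ep y$, that is,
\be
\label{lin}
y'=(c-\ep)\,y+c-1\ .
\ee
Eq.~(\ref{F2}) reads $K=D+(1+\ep)y-y'$. With (\ref{lin}) it becomes algebraic, as in Eq.~(2.6) of Ref.~\cite{Tsu}:
\be
\label{K}
K=(1+2\ep-c)\,Q-m\ .
\ee
At each $N$, Eqs.~(\ref{cs}) and (\ref{K}) express $K$ and $S$ as polynomials in $y$ and $c$. Eliminating $c$ between them gives
\be
\label{QS}
QS=(2Q^2+y^2)\,K+y^2\left[m-(6\ep-3)\,Q\right]\ .
\ee
We say that a pair $(y,c)$ is \emph{admissible} at $N$ if $Q>0$, $K>0$ and $S>0$. This is an open condition on $(N,y,c)$.

Every stable reconstruction gives a solution of (\ref{lin}) that is admissible and has $c>0$. Conversely, given a smooth solution with these properties, we set
\be
\label{rec}
\phi=\frac1\kappa\int^N\!\sqrt K\,dN\ ,\qquad
\xi=-\frac{1}{8\kappa^2}\int^N\!\frac{y}{H^2}\,dN\ ,\qquad
V=\rho_{DE}+\frac{H^2}{\kappa^2}\left(3y-\frac K2\right)\ .
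\ee
Since $K>0$, the first relation has a smooth inverse $N(\phi)$, and the other two define smooth functions $\xi(\phi)$ and $V(\phi)$. Eqs.~(\ref{F1}) and (\ref{F2}) hold by construction. The problem is therefore to choose $c(N)>0$ so that a solution of (\ref{lin}) stays admissible.

The admissible set has two monotonicity properties at fixed $N$.

(i) \emph{An admissible pair stays admissible when $c$ is lowered.} Indeed, $\partial K/\partial c=-Q<0$ and $\partial S/\partial c=-(2Q^2+y^2)<0$.

(ii) \emph{An admissible pair with $c\le2$ stays admissible when $y$ is raised.} From $K>0$, $Q>0$ and $m\ge0$ we get $\partial K/\partial y=1+2\ep-c>0$, so $K$ stays positive. If $4-4\ep-c\ge0$, then $S>0$ follows from (\ref{cs}). If $4-4\ep-c<0$, then
\be
\frac{\partial}{\partial y}\left(\frac SQ\right)=2(1+2\ep-c)+(4-4\ep-c)\left(1-\frac1{Q^2}\right)>6-3c\ge0\ ,
\ee
and again $S$ stays positive.

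From now on we fix a number $0\le\gamma<1$ and ask for $c_T^2>\gamma$. Stability alone corresponds to $\gamma=0$. Let $N$ range over a closed finite interval. If a stable reconstruction with $c>\gamma$ exists, then (\ref{K}) gives $1+2\ep>c>\gamma$. Conversely, suppose that $1+2\ep>\gamma$ on the interval, and choose a constant $c$ with $\gamma<c<2$ and $c<\min(1+2\ep)$. The general solution of (\ref{lin}) is a particular solution plus $Ca^cH$. As $C\to+\infty$ we have, uniformly on the interval,
\be
Q\to\infty\ ,\qquad \frac KQ\to1+2\ep-c>0\ ,\qquad \frac S{Q^2}\to6-3c>0\ ,
\ee
so the solution is admissible for large $C$.

Thus, \emph{a history on a closed finite interval has a stable reconstruction with $c_T^2>\gamma$ if and only if}
\be
\label{43}
w_{\rm eff}>-\frac43+\frac\gamma3
\ee
\emph{throughout the interval.} The tensor instability of strongly super-accelerating GB solutions has long been known \cite{KSS}. Eq.~(\ref{43}) gives the exact threshold, and shows that the scalar sector excludes no further histories. The models just used have a large GB term, however. We now turn to realistic boundary conditions.

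\section{Reconstruction of the complete history with luminal gravitational waves at late times}

Let the history extend back to $N=-\infty$. It may end at a finite $N$ or continue to $N=+\infty$. We assume that
\be
\label{early}
1\le\ep\le2\quad\mbox{for all sufficiently early }N\ ,\qquad D\to0\quad\mbox{as }N\to-\infty\ ,
\ee
as happens in the usual radiation or matter dominated beginning.

We require $c_T=1$ exactly after some time $t_*$, and label quantities at that time by an asterisk. The value $y_*$ measures the residual GB coupling. We take $y_*\ge0$, and comment on negative values below. If $y_*=0$, then $y=0$ for $t\ge t_*$ and $\xi(\phi)$ is constant for $\phi\ge\phi_*$. In that range of field values the theory is exactly General Relativity with a minimally coupled scalar, on any background.

The solutions of (\ref{lin}) with $y(N_*)=y_*$ and with $c=1$ or $c=\gamma$ are, respectively,
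\be
\label{LY}
L=y_*\frac{aH}{a_*H_*}\ ,\qquad
Y=a^\gamma H\left[\frac{y_*}{a_*^\gamma H_*}+(1-\gamma)\int_t^{t_*}\frac{d\tilde t}{a(\tilde t)^\gamma}\right]\ .
\ee
Both are known once the history is given. We shall prove the following.

\emph{A history obeying (\ref{early}) has a stable reconstruction with $y(t_*)=y_*$, with $c_T=1$ for $t\ge t_*$, and with $c_T^2>\gamma$ at all times, if and only if}
\begin{align}
D+2\ep L&>\max\{0,\,4\ep-3\}\,\frac{L^2}{2(1+L)}&&\mbox{for }t\ge t_*\ ,\label{late}\\
(1+2\ep-\gamma)(1+Y)-m&>\max\{0,\,4\ep+\gamma-4\}\,\frac{Y^2}{2(1+Y)}&&\mbox{for }t\le t_*\ .\label{past}
\end{align}
\emph{When these inequalities hold, the reconstruction can be chosen so that $y\to0$, $K\to0$, $c_T\to1$ and $c_s\to1$ as $a\to0$. If, moreover,}
\be
\label{reg}
\ep\to\ep_0\ ,\qquad\ep'\to0\ ,\qquad D,\,D'=O(a^\nu)\quad\mbox{for some }\nu>2\qquad(a\to0)\ ,
\ee
\emph{then homogeneous linear perturbations of this solution decay at early times at least as fast as $a^{-\beta}$, for any $\beta<3/2$.}

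For $y_*=0$, condition (\ref{late}) is just $D>0$. If also $\gamma=0$, then $Y=H(t_*-t)$.

We begin with necessity. By (\ref{cs}) and (\ref{K}), condition (\ref{late}) says that $(L,1)$ is admissible, and (\ref{past}) says that $(Y,\gamma)$ is admissible. For $t\ge t_*$ we have $c=1$ and hence $y=L$, so (\ref{late}) is necessary. For $t\le t_*$, Eq.~(\ref{lin}) gives
\be
\label{comp}
\frac{d}{dt}\left(\frac{y}{a^\gamma H}\right)=\frac{(c-\gamma)Q-(1-\gamma)}{a^\gamma}\ ,
\qquad\mbox{so that}\qquad
Y-y=a^\gamma H\int_t^{t_*}\frac{(c-\gamma)Q}{a^\gamma}\,d\tilde t\ge0\ .
\ee
The pair $(y,c)$ is admissible. By (i) so is $(y,\gamma)$, and by (ii) so is $(Y,\gamma)$. This is (\ref{past}).

To prove sufficiency we take $y=L$ and $c=1$ for $N\ge N_*$, and continue the solution backwards in three steps. Let
\be
\sigma=\sqrt{D^2+a^6}\ .
\ee
This function is smooth, exceeds $|D|$, and tends to zero as $a\to0$. By (\ref{early}) we can choose $N_1<N_*-2$ such that $1\le\ep\le2$ and $\sigma<(1-\gamma)/2$ for all $N\le N_1+1$.

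The first step covers the interval $[N_1,N_*]$. For $0<\delta<(1-\gamma)/2$, choose a smooth function $c_\delta(N)$ with values in $[\gamma+\delta,1]$, equal to $\gamma+\delta$ for $N\le N_*-\delta$ and to $1$ for $N\ge N_*$. Let $y_\delta$ be the corresponding solution of (\ref{lin}) with $y_\delta(N_*)=y_*$. The equation is linear with bounded coefficients, and $\int_{N_1}^{N_*}|c_\delta-\gamma|\,dN\to0$ as $\delta\to0$. By Gronwall's inequality, $y_\delta\to Y$ uniformly on $[N_1,N_*]$.

By (\ref{late}) and continuity, there is an $\eta>0$ such that $(Y,1)$ is admissible on $[N_*-\eta,N_*]$. For small $\delta$ the pair $(y_\delta,1)$ is then admissible there, and by (i) so is $(y_\delta,c_\delta)$. On $[N_1,N_*-\eta]$ the pair $(y_\delta,c_\delta)$ converges uniformly to $(Y,\gamma)$, which is admissible by (\ref{past}). Hence $(y_\delta,c_\delta)$ is admissible on all of $[N_1,N_*]$ for some small $\delta$, which we now fix. We also have, from (\ref{lin}),
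\be
\label{sum}
\frac{d}{dt}\left(\frac y{aH}\right)=\frac{(c-1)\,Q}{a}\ .
\ee
Since $y_*\ge0$ and $c_\delta\le1$, with strict inequality for $N\le N_*-\delta$, it follows that $y_\delta(N_1+1)>0$.

The second step is to find, for $N\le N_1+1$, a value of $c$ that is admissible for every $y\ge0$ and drives $y$ to zero in the past. We take
\be
\label{ce}
c_e(N,y)=\frac{1-\sigma+\ep\,[\,y+h(y)\,]}{1+y}\ ,\qquad h(y)=\frac{y\,(2+y)}{2Q^2+y^2}\ .
\ee
The function $h$ satisfies $0\le h\le y$ and $y-h=3y^2Q/(2Q^2+y^2)$. With $c=c_e$, Eqs.~(\ref{lin}) and (\ref{K}) become
\be
\label{ye}
y'=\ep h(y)-\sigma\ ,\qquad K=D+\sigma+(1+\ep)\,y-\ep h(y)\ .
\ee
Since $D+\sigma>0$, we have both $K>y\ge0$ and $K>(1+\ep)(y-h)$. Inserting the second bound in (\ref{QS}), and using $m\ge0$, we find
\be
QS>3(1+\ep)\,y^2Q-(6\ep-3)\,y^2Q=3(2-\ep)\,y^2Q\ge0\ .
\ee
So $(y,c_e)$ is admissible for all $y\ge0$. From $1\le\ep\le2$ we also get $\gamma+\delta<1-\sigma\le c_e\le4$.

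The third step joins the two regimes. Let $\theta(N)$ be smooth, with values in $[0,1]$, equal to $0$ for $N\le N_1$ and to $1$ near $N_1+1$. For $N\le N_1+1$ we replace $c_\delta$ by
\be
c=\theta\,(\gamma+\delta)+(1-\theta)\,c_e(N,y)\ ,
\ee
and integrate (\ref{lin}) backwards from $y_\delta(N_1+1)>0$. At $y=0$ we have $y'=c-1<0$, so $y$ cannot reach zero in the backward direction. Since $c$ is bounded, the solution exists for all earlier $N$. Since $\gamma+\delta\le c\le c_e$, it has $c>\gamma$, and it is admissible by (i). We now have a smooth admissible solution over the whole history, and (\ref{rec}) turns it into the required model.

It remains to examine the limit $a\to0$, where (\ref{ye}) holds. Fix any $y_1>0$. As $h$ is positive for $y>0$ and tends to $1/3$ at infinity, it has a lower bound $h_1>0$ on $[y_1,\infty)$. At sufficiently early times $\sigma<h_1/2$, and then $y'>h_1/2$ whenever $y\ge y_1$. Followed backwards, $y$ therefore falls below $y_1$ after finitely many e-folds and cannot return. Hence $y\to0$. Eqs.~(\ref{ce}) and (\ref{ye}) then give $c\to1$ and $K\to0$. Since $K>y$, we have $y^2/K\to0$, and (\ref{cs}) gives $c_s\to1$. The decay of homogeneous perturbations is shown in Appendix B, which completes the proof.

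Let us note some consequences. First, the pair $(0,\gamma)$ is admissible precisely when $D>\gamma-1$. Since $Y\ge0$, property (ii) shows that (\ref{past}) holds whenever
\be
\label{simple}
\Omega_{DE}\,(1+w_{DE})>-\frac{1-\gamma}{3}\qquad\mbox{for }t\le t_*\ .
\ee
The number and the duration of the phantom epochs before $t_*$ are then irrelevant.

Second, suppose that the criterion holds for $\gamma=0$, and let $\gamma_{\rm max}$ be the supremum of those $\gamma<1$ for which (\ref{past}) holds. The result above gives
\be
\label{gmax}
\sup_{V,\,\xi}\ \inf_t\,c_T^2=\gamma_{\rm max}\ ,
\ee
where the supremum runs over all stable reconstructions with the given $t_*$ and $y_*$. The smallest possible reduction of the gravitational wave speed can thus be read off from the expansion history.

Third, the necessity argument also applies to $-1<y_*<0$. If $\ep\ge0$ for $t\ge t_*$, such values allow no additional histories. Indeed, (\ref{late}) then implies $D>0$, and raising $y_*$ to zero raises $Y$, which preserves (\ref{past}) by (ii).

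\section{Explicit models and the crossing of the phantom divide}

For a mild phantom epoch the model can be written down by quadratures. We take $y_*=0$ and suppose that $0\le\ep\le2$ for $N\le N_*$. Let $\mu(N)$ be any smooth function such that
\be
\label{mu}
D+\mu>0\ \ \mbox{for all }N\ ,\qquad \mu=0\ \ \mbox{for }N\ge N_*\ ,\qquad 0\le\mu\le\frac\ep4\ \ \mbox{for }N\le N_*\ .
\ee
We define
\be
\label{explicit}
y=\frac1H\int_N^{N_*}\!H\mu\,d\tilde N\ .
\ee
Then $y'=\ep y-\mu$, and
\be
K=D+\mu+y\ ,\qquad c_T^2=\frac{1-\mu+2\ep y}{1+y}\ ,\qquad
V=\rho_{DE}+\frac{H^2}{2\kappa^2}\left(5y-D-\mu\right)\ ,
\ee
with $\phi$ and $\xi$ given by (\ref{rec}). For $N\ge N_*$ this is ordinary quintessence. For $N\le N_*$ we have $H\mu\le-H'/4$, so that $0\le y<1/4$. Also $c_T^2>0$, because $\mu\le1/2$. Finally $K>y$, and (\ref{QS}) gives
\be
QS>y\,(2Q^2+y^2)-9y^2Q=y\,(2-5y-6y^2)\ge0\ .
\ee
Thus every choice (\ref{mu}) yields a stable model. Suppose further that (\ref{early}) and (\ref{reg}) hold, that $\mu,\mu'=O(a^\nu)$, and that $\mu$ is not identically zero. Then $Hy$ tends to a positive constant as $a\to0$, so the GB term dies away as $a^2$ in the radiation era, and Appendix B applies.

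As a first example, consider dust, radiation and a dark energy with $w_{DE}=w_0+w_a(1-a)$ \cite{CPL}, for $a\le1$. We assume
\be
\label{box}
-1<w_0<0\ ,\qquad -3\le w_0+w_a<-1\ ,\qquad \Omega_{m0}\ge\frac14\ ,
\ee
where $\Omega_{m0}$ is the present dust fraction. Put $b=-(1+w_0+w_a)$, so that $0<b\le2$. The crossing occurs at $a_c=b/|w_a|<1$, and $1+w_{DE}=-b(1-x)$ with $x=a/a_c$. Conditions (\ref{early}) and (\ref{reg}) hold, because $w_{\rm eff}\le1/3$, radiation dominates at early times, and $D,D'=O(a^{4+3b})$. Condition (\ref{late}) holds with $y_*=0$ for any $a_*\in(a_c,1)$.

Let $r$ be the ratio of dark energy to dust. It obeys $r'=-3w_{DE}\,r>0$, and is at most $3$ today. In the phantom epoch, therefore, $r\le r_cx^3$, where $r_c=r(a_c)\le3$. Using $\Omega_{DE}\le r/(1+r)$ we get
\be
\label{Dbound}
-D\le\frac{3b\,r_c\,x^3(1-x)}{1+r_cx^3}\le\frac{9b\,x^3(1-x)}{1+3x^3}<\frac b2\ .
\ee
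The last step is the inequality $15x^3-18x^4<1$, whose left side has its maximum $1875/2048$ at $x=5/8$. So (\ref{simple}) holds with $\gamma=1-b/2\ge0$. Hence \emph{every phantom-crossing history in the range (\ref{box}) has a stable reconstruction that tends to General Relativity at the big bang, is an early-time attractor, and has $c_T=1$ exactly for $a\ge a_*$.} Here $a_*$ can be any value between $a_c$ and $1$.

The DESI+CMB+DESY5 fit \cite{DESI} has the rounded central values $w_0=-0.75$, $w_a=-0.86$ and $\Omega_{m0}=0.32$, well inside (\ref{box}). They give $b=0.61$, $a_c\simeq0.71$ and $r_c\le r(1)\,a_c^{-3w_0}<1$. The GB term can then be switched off for all $z\le0.4$, far beyond the distance of GW170817. Since $x^3(1-x)\le27/256$, in the phantom epoch we have
\be
-D\le\frac{81}{256}\,b\,r_c<0.2\ ,\qquad -\frac Dm\le\frac{27}{256}\,b\,r_c<\frac19\ .
\ee
The second bound is equivalent to $-D<\ep/4$. Functions $\mu$ obeying (\ref{mu}) therefore exist, and the explicit model (\ref{explicit}) covers this history. The first bound and (\ref{simple}) give $\gamma_{\rm max}\ge0.8$.

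For an upper bound we evaluate (\ref{past}) at $z=1$, where $H/H_0<1.81$, $2\ep<2.25$ and $D<-0.11$. Since $H$ decreases with time, $Y\le(1-\gamma)(H/H_0)\ln2<1.26\,(1-\gamma)$ there, for any $a_*\in(a_c,1)$. For $\gamma=0.975$ the left side of (\ref{past}) is
\be
D+(1-\gamma)+(2\ep+1-\gamma)\,Y<-0.11+0.025+0.072<0\ .
\ee
The necessity argument at $z=1$ involves only later times. Thus, for this history, every stable model whose GB coupling is constant at late times has $c_T^2\le0.975$ at some redshift $z\le1$.

As a second example, take the history proposed in Ref.~\cite{NOO},
\be
\rho_{DE}=\Lambda_0+\frac{\Lambda_1}{2\cosh\alpha(N-N_0)}\ ,\qquad \Lambda_0,\ \Lambda_1,\ \alpha>0\ ,
\ee
with dust and radiation. Here $D=-\rho_{DE}'/(\rho+\rho_{DE})$ is positive for $N>N_0$. The maximum of $\rho_{DE}'$ is $\alpha\Lambda_1/4$, reached where $\sinh\alpha(N_0-N)=1$. By (\ref{simple}), a stable reconstruction with $y_*=0$ exists for any $N_*>N_0$ provided that $\alpha\Lambda_1\le4[\Lambda_0+\rho(N_0)]$. In Ref.~\cite{NOO} a large $\alpha$ was suggested as a way to meet the GW170817 bound. We see that this is not needed. Nor can $\alpha$ be increased indefinitely with the other parameters fixed, because then $\min D\to-\infty$ while $m\le4$, and (\ref{43}) excludes every stable reconstruction.

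Finally, the exact $\Lambda$CDM cosmology has $D=0$ and $0<\ep\le2$, so (\ref{simple}) holds for every $\gamma<1$. For any $y_*>0$ and $t\ge t_*$ we have $K=2\ep L>0$ and $S=4\ep L+3L^2>0$, which is (\ref{late}). Therefore the whole sequence of radiation dominance, matter dominance and asymptotically de Sitter acceleration has stable reconstructions with a non-constant GB coupling. Their gravitational waves are exactly luminal from any prescribed time onwards.

\section{Discussion}

The reconstruction of Ref.~\cite{CENOZ} produces potentials for any expansion history. We have found for which histories the potentials can be chosen free of ghost and gradient instabilities. The answer is (\ref{43}) on a finite interval. For a complete history with luminal gravitational waves at late times it is (\ref{late}) together with (\ref{past}). A closed form is possible because the admissible set is monotonic, so that the single trajectory $Y$ decides the question for all $V$ and $\xi$ at once. For a standard early universe, recovering General Relativity and obtaining an early attractor cost no further condition on the history.

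In particular, stability and GW170817 together do not exclude the GB term as the origin of a phantom crossing. If the coupling is constant today, they do require a definite reduction (\ref{gmax}) of the gravitational wave speed in the past, which distant sources with electromagnetic counterparts could test. There is a second consequence. If $y_*=0$ and $y\to0$ at early times, then (\ref{sum}) integrates to
\be
\int^{t_*}(c_T^2-1)\,Q\,\frac{dt}{a}=0\ ,
\ee
the integral starting at the big bang. Every such model with a non-constant coupling must therefore also have $c_T>1$ during some period. This is not an instability. If one forbids it on other grounds, these boundary conditions leave only ordinary quintessence.

Our results concern linear perturbations of flat FRW solutions, and the attractor property has been established for the early universe only. For $y_*=0$ a non-constant coupling is smooth but not analytic at $\phi_*$, and we make no claim that the potentials arise from a string compactification. We have not compared the models with data on structure growth or lensing. The free function $\mu$ in (\ref{explicit}) provides a family in which such a comparison can be made at fixed expansion history, with stability guaranteed.

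\appendix

\section{The scalar sound speed in the presence of matter}

In the appendices we set $\kappa=1$. The action (\ref{action}) belongs to the Horndeski class \cite{KYY}. For this class, with two perfect fluids, Ref.~\cite{DT} expresses the quadratic action through four coefficients $w_1,\dots,w_4$. The tensor modes have kinetic coefficient $w_1/4$ and squared speed $w_4/w_1$. The fluid modes have their usual speeds. The other scalar mode has the no-ghost condition $w_1(4w_1w_3+9w_2^2)>0$ and
\be
\label{DTcs}
c_s^2=\frac{3\left(2w_1^2w_2H-w_2^2w_4+4w_1w_2\dot w_1-2w_1^2\dot w_2\right)-6w_1^2(\rho+p)}{w_1\left(4w_1w_3+9w_2^2\right)}\ .
\ee
For the GB coupling the coefficients are (compare the quadratic action in Ref.~\cite{Tsu})
\be
w_1=Q\ ,\qquad w_2=H(3Q-1)\ ,\qquad w_3=\frac32H^2(K-12Q+6)\ ,\qquad w_4=cQ\ .
\ee
The denominator of (\ref{DTcs}) equals $3H^2Q\,(2KQ+3y^2)$, which is positive for $Q>0$ and $K>0$. The numerator is $3H^2Q$ times
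\be
2(1+\ep)\,Q\,(3Q-1)-c\,(3Q-1)^2+(6Q-4)\,Q'-2mQ\ .
\ee
Substituting $Q'=cQ-1-\ep y$, this becomes
\be
6Q^2-8Q+4+4\ep\,(2Q-1)-c\,(2Q^2+y^2)-2mQ=2KQ+(4-4\ep-c)\,y^2\ ,
\ee
where (\ref{K}) was used in the last step. This proves (\ref{cs}). The result agrees with Eq.~(2.15) of Ref.~\cite{Tsu}, since $y^2/K=64H^4\xi_{,\phi}^2$. All the models constructed above have $y\ge0$, so $w_2$ never vanishes in them.

\section{Stability of the early solution under homogeneous perturbations}

Assume (\ref{early}) and (\ref{reg}), so that $1\le\ep_0\le2$. The solution of Sect.~III obeys $y'\le2y$ for $N\le N_1$, and hence $y\ge{\rm const}\cdot a^2$ there, with a positive constant. Since $|\sigma'|\le|D'|+3a^3$, the quantities $D$, $D'$, $\sigma$ and $\sigma'$ are all $o(y)$. Using $h=y+O(y^2)$ and $dh/dy=1+O(y)$ in (\ref{ye}) and its derivative, we obtain
\be
\label{asym}
y\to0\ ,\qquad \frac Ky\to1\ ,\qquad \frac{y'}y\to\ep_0\ ,\qquad \frac{K'}y\to\ep_0\ ,\qquad y''=O(y)\ .
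\ee
The same relations hold for the model (\ref{explicit}) under the assumptions stated there.

We keep $V$, $\xi$ and $\rho(a)$ fixed, and write a neighboring solution as $\tilde\phi(N)=\phi(\psi(N))$, with Hubble rate $\tilde H(N)$. Let $K(\psi)$, $V(\psi)$ and $g(\psi)=y(\psi)/H(\psi)^2$ be the background functions evaluated at $\psi$. Eqs.~(\ref{F1}) and (\ref{F3}) become
\begin{align}
&3\tilde H^2+3g\tilde H^4\psi'-\frac12K\tilde H^2\psi'^2-V=\rho(N)\ ,\label{B1}\\
&K\left[\tilde H(\tilde H\psi')'+3\tilde H^2\psi'\right]+\frac12K_{,\psi}\tilde H^2\psi'^2+V_{,\psi}-3g\tilde H^3(\tilde H+\tilde H')=0\ .\label{B2}
\end{align}
On the background, $\psi=N$ and (\ref{B2}) gives $V'/H^2=3(1-\ep)y-(3-\ep)K-K'/2$. We put $\psi=N+\chi$ and $\tilde H=H(1+u)$, linearize, and use this relation to eliminate the derivatives of $V$. The result is
\begin{align}
&(6+12y-K)\,u=(K-3y)\,\chi'-\left[3y'+3(3\ep-1)y+(3-\ep)K\right]\chi\ ,\label{B3}\\
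&K\chi''+\left[(3-\ep)K+K'\right]\chi'+M\chi+(K-3y)\,u'+\left[2(3-\ep)K+K'-12(1-\ep)y\right]u=0\ ,\label{B4}
\end{align}
where
\be
M=\left[2\ep(3-\ep)+\ep'\right]K+\ep K'+3\left[4\ep(\ep-1)-\ep'\right]y\ .
\ee
By (\ref{asym}) and (\ref{B3}), $u$ and $u'$ are linear combinations of $\chi$, $\chi'$ and $\chi''$ with coefficients of order $y$. We insert them in (\ref{B4}) and divide by $K$. This gives a second order equation whose coefficients tend, as $N\to-\infty$, to those of
\be
\chi''+3\chi'+\ep_0\,(11\ep_0-6)\,\chi=0\ .
\ee
Since $\ep_0(11\ep_0-6)\ge5>9/4$, the two characteristic exponents are complex conjugate, with real part $-3/2$.

Let $X=(\chi,\chi')$, and let $\|X\|$ be the Euclidean norm in the real Jordan basis of the limiting equation. The exact linear equation then gives $\|X\|'\le[-3/2+o(1)]\,\|X\|$. For every $\beta<3/2$ there is therefore an $N_2$ such that
\be
\|X(N)\|\le e^{-\beta(N-N_i)}\,\|X(N_i)\|\qquad\mbox{for all }N_i\le N\le N_2\ .
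\ee
The perturbation of the Hubble rate is smaller still, $u=O(y)\,\|X\|$. Thus the reconstructed solution is a linear attractor in the early universe.

\begin{thebibliography}{99}

\bibitem{DESI} M.~Abdul Karim {\it et al.} (DESI Collaboration), ``DESI DR2 results. II. Measurements of baryon acoustic oscillations and cosmological constraints,'' arXiv:2503.14738.

\bibitem{GW} B.~P.~Abbott {\it et al.}, Astrophys.\ J.\ Lett.\ {\bf 848}, L13 (2017).

\bibitem{NOS} S.~Nojiri, S.~D.~Odintsov and M.~Sasaki, Phys.\ Rev.\ D {\bf 71}, 123509 (2005).

\bibitem{sami} S.~Nojiri, S.~D.~Odintsov and M.~Sami, Phys.\ Rev.\ D {\bf 74}, 046004 (2006).

\bibitem{CENOZ} G.~Cognola, E.~Elizalde, S.~Nojiri, S.~D.~Odintsov and S.~Zerbini, Phys.\ Rev.\ D {\bf 75}, 086002 (2007), arXiv:hep-th/0611198.

\bibitem{KSS} S.~Kawai, M.~Sakagami and J.~Soda, Phys.\ Lett.\ B {\bf 437}, 284 (1998).

\bibitem{CCD} G.~Calcagni, B.~de Carlos and A.~De Felice, Nucl.\ Phys.\ B {\bf 752}, 404 (2006), arXiv:hep-th/0604201.

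\bibitem{TS} S.~Tsujikawa and M.~Sami, arXiv:hep-th/0608178.

\bibitem{KM} T.~Koivisto and D.~F.~Mota, arXiv:hep-th/0609155.

\bibitem{DMT} A.~De Felice, D.~F.~Mota and S.~Tsujikawa, ``Matter instabilities in general Gauss-Bonnet gravity,'' arXiv:0911.1811.

\bibitem{Tsu} S.~Tsujikawa, ``Cosmological stability in $f(\phi,\mathcal G)$ gravity,'' arXiv:2212.10022.

\bibitem{DT} A.~De Felice and S.~Tsujikawa, ``Conditions for the cosmological viability of the most general scalar-tensor theories and their applications to extended Galileon dark energy models,'' arXiv:1110.3878.

\bibitem{LN} B.~M.~Leith and I.~P.~Neupane, arXiv:hep-th/0702002.

\bibitem{TDKR} J.~J.~Terente D\'{\i}az, K.~Dimopoulos, M.~Kar\v{c}iauskas and A.~Racioppi, ``Gauss-Bonnet dark energy and the speed of gravitational waves,'' arXiv:2307.06163.

\bibitem{NOO} S.~Nojiri, S.~D.~Odintsov and V.~K.~Oikonomou, ``Apparent phantom crossing in Gauss-Bonnet gravity,'' arXiv:2512.06279.

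\bibitem{OOS} S.~D.~Odintsov, V.~K.~Oikonomou and G.~S.~Sharov, ``DESI observationally compatible string-inspired gravity,'' arXiv:2612.09251.

\bibitem{AP} L.~Anguelova and S.~Paban, ``New effects in multifield cosmology coupled to the Gauss-Bonnet term,'' arXiv:2610.41636.

\bibitem{KLT} J.~Kennedy, L.~Lombriser and A.~Taylor, arXiv:1804.04582.

\bibitem{CPL} M.~Chevallier and D.~Polarski, Int.\ J.\ Mod.\ Phys.\ D {\bf 10}, 213 (2001); E.~V.~Linder, Phys.\ Rev.\ Lett.\ {\bf 90}, 091301 (2003).

\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, Prog.\ Theor.\ Phys.\ {\bf 126}, 511 (2011).

\end{thebibliography}

\end{document}
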